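# Kahane's one-half condition is necessary for Gaussian multiplicative chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahane conjectured that the multiplicative chaos of a Gaussian field with covariance $K$ exists if and only if $e^{K/2}$ is integrable after an equivalent change of the base measure. Sato and Tamashiro disproved sufficiency. We prove necessity for every Gaussian field, where previously only polynomial moments of $K$ were known. In fact $\exp(|K|/2+b\sqrt{|K|})$ is integrable for every $b$, and this accounts for all necessary conditions of Kahane's form. We deduce exact criteria for the chaos to exist at some positive coupling and at every coupling. We also prove an optimal moment theorem for arbitrary fields.

## 1. The problem and the results

### 1.1 Setting

Let $(T,\mu)$ be a probability space and let $Y=(Y_j)_{j\ge1}$ be real measurable functions on $T$. Let $\xi=(\xi_j)$ be independent standard Gaussians, independent of $Y$. The formal series $\sum_jY_j(t)\xi_j$ is a generalized Gaussian field. For a finite measure $\nu$ on $T$, $\beta\ge0$ and $y\in\mathbb R^{\mathbb N}$, put
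$$
Z_n^\beta(\nu;y)=\int_T\exp\Big(\beta\sum_{j\le n}Y_j(t)y_j-\frac{\beta^2}{2}\sum_{j\le n}Y_j(t)^2\Big)\nu(dt).
$$
We omit $y$ when $y=\xi$, and $\beta$ when $\beta=1$. The sequence $Z_n(\mu)$ is a nonnegative martingale, with limit $Z_\infty(\mu)$.

We say that **the chaos of $Y$ exists** if this martingale is uniformly integrable. Equivalently, the law of $\xi+Y$ is absolutely continuous with respect to that of $\xi$. By Shamov [Sh], this is equivalent to the existence of a subcritical Gaussian multiplicative chaos with expectation $\mu$.

Let $K_n(t,s)=\sum_{j\le n}Y_j(t)Y_j(s)$. We say that $Y$ **has a kernel** if there are sets $A$, with $\mu(A)$ arbitrarily close to $1$, such that $K_n$ converges in $L^2(A\times A)$. The limit $K$ is the covariance kernel of the field.

A **gauge** is a nondecreasing function $\Psi:\mathbb R\to(0,\infty)$. Each gauge defines an energy condition:

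> $(E_\Psi)$ $\quad Y$ has a kernel, and $\iint\Psi(K)\,d\mu'd\mu'<\infty$ for some finite measure $\mu'$ equivalent to $\mu$.

### 1.2 Previous results

For $K=\beta^2\log^+(1/|t-s|)+O(1)$ and Lebesgue measure in dimension $d$, Kahane [K] showed that the chaos exists exactly when $\beta^2<2d$. Its moment of order $p>1$ is then finite exactly when $p<2d/\beta^2$. The first condition says that $e^{K/2}$ is integrable. Kahane's *one-half conjecture* asserts that $(E_\Psi)$ with $\Psi(u)=e^{u/2}$ characterizes existence in general; see [Sh, §1.5].

To my knowledge, the best results for general fields were the following.

* The gauge $e^u$ is sufficient. This is the classical second moment argument.
* The gauge $e^{(1-\varepsilon)u}$ is not sufficient for any $\varepsilon>0$ (Sato and Tamashiro [ST]). So the sufficiency half of the conjecture is false.
* Existence implies that $Y$ has a kernel with all *polynomial* moments finite under some equivalent measure (Shamov [Sh, Corollary 20]).

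These results leave the necessity half undecided, and they give no necessary exponential moment of any order. Shamov [Sh, §1.5] records finding a correct replacement for Kahane's condition as an open problem.

### 1.3 New results

**Theorem A (necessity).** *If the chaos of $Y$ exists, then $Y$ has a kernel, and there is a finite measure $\mu'$ equivalent to $\mu$ such that*
$$
\iint\exp\Big(\tfrac12|K|+b\sqrt{|K|}\Big)\,d\mu'd\mu'<\infty\qquad\text{for every }b>0.
$$
*If one assumes only that $\mathbb P(Z_\infty(\mu)>0)>0$, the same conclusion holds with $\mu$ restricted to some set of positive measure.*

**Theorem B (classification).** *Let $\Psi$ be a gauge.*

1. *Existence implies $(E_\Psi)$ for all fields if and only if there is $b$ such that $\Psi(u)\le e^{u/2+b\sqrt u}$ for all large $u$.*
2. *If $\Psi(u)=o(e^u)$ as $u\to\infty$, there is a field that satisfies $(E_\Psi)$ and has $Z_\infty(\mu)=0$ almost surely.*

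*In particular, no condition $(E_\Psi)$ is both necessary and sufficient.*

Part 2 is a modest sharpening of [ST]. The next result extends Kahane's moment exponent to all fields.

**Theorem C (moments).** *If the chaos of $Y$ exists, there are sets $A$, with $\mu(A)$ arbitrarily close to $1$, such that*
$$
\sup_n\mathbb E\Big[Z_n^\rho(\mu|_A)^{1/\rho^2}\Big]<\infty\qquad\text{for every }\rho\in(0,1).
$$
*The exponent $1/\rho^2$ cannot be increased for any $\rho$.*

To state the consequences, define three thresholds, with $\sup\emptyset=0$:

* $\beta_c$ is the supremum of the $\beta$ for which the chaos of $\beta Y$ exists.
* $\lambda_c$ is the supremum of the $\lambda>0$ for which $Y$ satisfies $(E_\Psi)$ with $\Psi(u)=e^{\lambda u}$.
* For $p>1$, $\beta_p$ is the supremum of the $\beta$ for which $Z_n^\beta(\mu|_A)$ is bounded in $L^p$ for sets $A$ of measure arbitrarily close to $1$.

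**Corollary D.**

1. *For every field, $\lambda_c\le\beta_c^2\le2\lambda_c$, and both constants are optimal. Thus the chaos exists at some positive coupling if and only if $\lambda_c>0$, and at every coupling if and only if $\lambda_c=\infty$.*
2. *For every field, $\beta_p\le\beta_c\le\sqrt p\,\beta_p$. Thus $\beta_c=\lim_{p\downarrow1}\beta_p$.*

These results settle the necessity half of Kahane's conjecture, and they answer Shamov's question for conditions of Kahane's form. They do not exclude an exact criterion of some other form. Section 6 gives a companion result on signal detection.

### 1.4 Method

Our argument resembles the scheme by which Song, Wang and Wei [SWW] treat a pinning model beyond the $L^2$ regime; see also [QRV, LSWZ]. One projects the partition function onto finitely many Gaussian coordinates. One then passes to a good set of paths, on which second moments are bounded uniformly in the dimension.

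In [SWW], the good set consists of paths of bounded self-energy. For a general field the self-energy $\sum_jY_j(t)^2$ may be infinite everywhere. We instead call $t$ good if the projected partition functions stay bounded when $Y(t)$ is added to the noise. Gaussian isoperimetry turns this qualitative property into dimension-free moment bounds at a smaller coupling.

## 2. Standard Gaussian facts

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Norms of functions on $\mathbb R^n$ are taken with respect to $\gamma$.

**(G1) Shift inequality.** For Borel $E$ and $h\in\mathbb R^n$, we have $\gamma(E+h)\ge\Phi(\Phi^{-1}(\gamma(E))-|h|)$. This is the Neyman–Pearson lemma.

**(G2) Isoperimetry** [B1]. If $\gamma(D)\ge\frac12$ and $r\ge0$, then $\gamma\{\operatorname{dist}(\cdot,D)>r\}\le\Phi(-r)\le\frac12e^{-r^2/2}$.

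**(G3) Hypercontractivity** [N]. The projection $\Pi_k$ onto the $k$-th Wiener chaos satisfies $\|\Pi_kf\|_2\le2^{k/2}\|f\|_{3/2}$. This is the dual form of the bound $\|h\|_3\le2^{k/2}\|h\|_2$ on that chaos.

For a finite measure $\nu$ on $\mathbb R^n$ with bounded support, put
$$
F_\rho(y)=F^\nu_\rho(y)=\int e^{\rho\langle x,y\rangle-\rho^2|x|^2/2}\,\nu(dx),
$$
$$
m_k(\nu)=\iint\langle x,x'\rangle^k\,\nu(dx)\nu(dx')=\Big|\int x^{\otimes k}\,\nu(dx)\Big|^2 .
$$
For $G\sim\gamma$ and Borel $f\ge0$, the Cameron–Martin formula gives
$$
\int\mathbb Ef(\rho x+G)\,\nu(dx)=\mathbb E[F_\rho(G)f(G)].\tag{1}
$$
The Hermite expansion of the exponential gives
$$
\|\Pi_kF_\rho\|_2^2=\rho^{2k}m_k(\nu)/k!.\tag{2}
$$

## 3. Dimension-free estimates

For $\rho\in(0,1)$ write
$$
\sigma=\sqrt{1-\rho^2},\qquad p=\rho^{-2},\qquad q=\sigma^{-2}.
$$
Then $1/p+1/q=1$ and $q-1=\rho^2/\sigma^2$. Let $G,W$ be independent with law $\gamma$, and set $G'=\rho G+\sigma W$. For $R\ge0$ put
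$$
\varepsilon_R=\tfrac12\Phi(-R-1),\qquad c_R=\tfrac12\varphi(R+1).
$$

The first lemma is a convenient weak form of Borell's noise stability inequality [B3]. We prove it directly.

**Lemma 1.** *Let $S,B$ be Borel sets with $\gamma(S^c)\le\varepsilon_R$ and $\gamma(B)=v>0$. Then*
$$
\mathbb P(G\in S,\ G'\in B)\ge c_R\,v^q\exp\Big(R\sqrt{2(q-1)\log(1/v)}\Big).
$$

*Proof.* Let $w(y)=\gamma((S-\rho y)/\sigma)$. Since $(G,G')$ is exchangeable, $w(G')=\mathbb P(G\in S\mid G')$. In particular $\int(1-w)\,d\gamma\le\varepsilon_R$. By Markov's inequality, the set $D=\{w\ge\Phi(R+1)\}$ has measure at least $\frac12$. By (G1),
$$
w(y)\ge\Phi\Big(R+1-\frac\rho\sigma\operatorname{dist}(y,D)\Big).
$$

Put $r=\sqrt{2\log(1/v)}$ and $a=\rho r/\sigma$. By (G2), the part of $B$ within distance $r$ of $D$ has measure at least $v/2$. Hence
$$
\int_Bw\,d\gamma\ge\frac v2\,\Phi(R+1-a)\ge\frac v2\int_R^{R+1}\varphi(u-a)\,du\ge\frac v2\,\varphi(R+1)\,e^{Ra-a^2/2}.
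$$
Finally, $a^2=2(q-1)\log(1/v)$, so $e^{-a^2/2}=v^{q-1}$. ∎

Let $M\ge1$. A measure $\nu$ on $\mathbb R^n$, with bounded support and mass at most $1$, is called **$(R,M)$-good** if
$$
\mathbb P\big(F_1(x+G)>M\big)\le\varepsilon_R\qquad\text{for }\nu\text{-almost every }x.
$$
Write $L=M/c_R$, so that $L\ge1$.

**Proposition 2.** *If $\nu$ is $(R,M)$-good, then for every $\rho\in(0,1)$ and $s\ge0$,*
$$
\gamma\{F_\rho>2Le^s\}\le\exp\big(-ps-(p-1)R\sqrt{2s}\big).
$$

*Proof.* Let $B=\{F_\rho>2Le^s\}$ and $\delta=\gamma(B)$. We may assume $\delta>0$. Put $v(x)=\gamma(B-\rho x)$, which is positive. By (1),
$$
\int v\,d\nu=\int_BF_\rho\,d\gamma\ge2Le^s\delta.\tag{3}
$$
Applying (1) at coupling $1$, conditionally on $W$, gives
$$
\begin{aligned}
&\int\mathbb P\big(F_1(x+G)\le M,\ \rho(x+G)+\sigma W\in B\big)\,\nu(dx)\\
&\qquad=\mathbb E\big[F_1(G)\mathbf 1_{\{F_1(G)\le M\}}\mathbf 1_{\{G'\in B\}}\big]\le M\delta.
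\end{aligned}
$$
We bound the integrand from below by Lemma 1, using the sets $\{y:F_1(x+y)\le M\}$ and $B-\rho x$. This yields
$$
\int v^q\exp\Big(R\sqrt{2(q-1)\log(1/v)}\Big)\,d\nu\le L\delta.\tag{4}
$$

Let $u=e^{-s/(q-1)}$. By (4),
$$
\int_{\{v>u\}}v\,d\nu\le u^{1-q}L\delta=Le^s\delta.
$$
On $\{v\le u\}$, the exponential in (4) is at least $e^{R\sqrt{2s}}$. Since $\nu$ has mass at most $1$, inequality (3) and Hölder's inequality give
$$
Le^s\delta\le\int_{\{v\le u\}}v\,d\nu\le\big(L\delta\,e^{-R\sqrt{2s}}\big)^{1/q}.
$$
As $p/q=p-1$, this rearranges to $L\delta\le\exp(-ps-(p-1)R\sqrt{2s})$. The claim follows because $L\ge1$. ∎

For $\rho^2=\frac12$ and $R>0$, Proposition 2 bounds $\|F_\rho\|_2^2=\iint e^{\langle x,x'\rangle/2}\,d\nu\,d\nu$. This is where Kahane's constant $\frac12$ comes from. To obtain the square root correction, we let $\rho$ depend on the order of the chaos.

**Proposition 3.** *Let $c>0$ and $R=4c+1$. If $\nu$ is $(R,M)$-good, then for every $k\ge1$,*
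$$
m_k(\nu)\le144\,L^2e^{2c^2}\;2^kk!\,e^{-c\sqrt k}.
$$

*Proof.* Let $\theta=\min(\frac14,\,2c/\sqrt k)$, and choose $\rho$ so that $p=2-\theta$. Put $V=F_\rho/(2L)$. Since $(p-1)\sqrt2\ge1$, Proposition 2 gives
$$
\gamma\{V>e^s\}\le\exp\big(-(2-\theta)s-R\sqrt s\big),\qquad s\ge0.
$$

Write $V=V'+V''$, where $V'=\min(V,e^{4k})$. For $s\le4k$ we have $\theta s\le4c\sqrt s=(R-1)\sqrt s$. Therefore
$$
\|V'\|_2^2\le1+2\int_0^{4k}e^{2s}\gamma\{V>e^s\}\,ds\le1+2\int_0^\infty e^{-\sqrt s}\,ds=5.
$$
Also $(V'')^{3/2}\le(V^{3/2}-e^{6k})_+$ and $2-\theta\ge\frac74$, so
$$
\|V''\|_{3/2}^{3/2}\le\frac32\int_{4k}^\infty e^{3s/2}e^{-7s/4}\,ds=6e^{-k}.
$$
By (G3),
$$
\|\Pi_kV\|_2\le\sqrt5+2^{k/2}(6e^{-k})^{2/3}\le\sqrt5+6^{2/3}<6.
$$

Now (2) gives
$$
m_k(\nu)\le(12L)^2\,k!\,(2-\theta)^k\le144L^2\,2^kk!\,e^{-\theta k/2}.
$$
Finally, $\theta k/2=\min(k/8,\,c\sqrt k)\ge c\sqrt k-2c^2$. ∎

## 4. Passing to infinite dimensions

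Call a measurable set $A\subset T$ **good** if each $Y_j$ is bounded on $A$ and
$$
\lim_{M\to\infty}\ \sup_{t\in A}\ \mathbb P\Big(\sup_nZ_n(\mu|_A;\,\xi+Y(t))>M\Big)=0.
$$

**Lemma 4.** *For every $\varepsilon>0$ there is a good set of measure at least $\mathbb EZ_\infty(\mu)-2\varepsilon$.*

*Proof.* We use the usual size-biasing argument. Choose $A_0$ with $\mu(A_0^c)\le\varepsilon$ on which each $Y_j$ is bounded, with a bound that may depend on $j$. Put $X_n(y)=Z_n(\mu|_{A_0};y)$ and $X^*=\sup_nX_n$. The martingale $X_n(\xi)$ converges almost surely to a finite limit $X_\infty$. Fatou's lemma, applied to $Z_n(\mu|_{A_0^c})$, gives $\mathbb EX_\infty\ge\mathbb EZ_\infty(\mu)-\varepsilon$.

By (1) and Fatou's lemma,
$$
\begin{aligned}
\int_{A_0}\mathbb P\big(X^*(\xi+Y(t))\le M\big)\,\mu(dt)
&=\lim_n\mathbb E\big[X_n(\xi)\mathbf 1_{\{\max_{m\le n}X_m(\xi)\le M\}}\big]\\
&\ge\mathbb E\big[X_\infty\mathbf 1_{\{X^*(\xi)\le M\}}\big].
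\end{aligned}
$$
Letting $M\to\infty$, we obtain
$$
\int_{A_0}\mathbb P\big(X^*(\xi+Y(t))<\infty\big)\,\mu(dt)\ge\mathbb EZ_\infty(\mu)-\varepsilon.\tag{5}
$$

Each $Y_j$ is bounded on $A_0$. So changing finitely many coordinates of $y$ multiplies $X_n(y)$ by a factor that is bounded above and below uniformly in $n$. By Kolmogorov's zero–one law, the integrand in (5) is $0$ or $1$. It therefore equals $1$ on a set of measure at least $\mathbb EZ_\infty(\mu)-\varepsilon$.

On that set, $\mathbb P(X^*(\xi+Y(t))>M)\to0$ pointwise as $M\to\infty$. By Egorov's theorem, the convergence is uniform after removing a set of measure at most $\varepsilon$. The remaining set $A$ is good, since $Z_n(\mu|_A;\cdot)\le X_n$. ∎

For a good set $A$, let $\nu_n$ be the image of $\mu|_A$ under $(Y_1,\dots,Y_n)$. For every $R$ there is an $M$, **independent of $n$**, such that every $\nu_n$ is $(R,M)$-good. Moreover,
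$$
F_\rho^{\nu_n}=Z_n^\rho(\mu|_A;\cdot),\qquad m_k(\nu_n)=\iint_{A\times A}K_n^k\,d\mu\,d\mu.
$$

### Proof of the bound in Theorem C

If the chaos exists, then $\mathbb EZ_\infty(\mu)=1$. Lemma 4 gives good sets $A$ of measure arbitrarily close to $1$. Proposition 2 with $R=1$ and $p=\rho^{-2}$ gives, uniformly in $n$,
$$
\mathbb E\big[Z_n^\rho(\mu|_A)^p\big]\le(2L)^p\Big(1+p\int_0^\infty e^{-(p-1)\sqrt{2s}}\,ds\Big)<\infty.
$$
Optimality of the exponent is proved in §5.1. ∎

### Proof of Theorem A

**Step 1: the kernel.** Let $A$ be good. By Proposition 3, for each integer $c\ge1$ there is a finite constant $C(A,c)$ such that, for all $n,k\ge1$,
$$
\Big(\iint_{A\times A}K_n^k\,d\mu\,d\mu\Big)^{1/2}\le C(A,c)\big(2^kk!\,e^{-c\sqrt k}\big)^{1/2}.\tag{6}
$$
Put $a_{ij}=\int_AY_iY_j\,d\mu$. The case $k=2$ of (6) shows that $\sum_{i,j}a_{ij}^2<\infty$. Hence, as $m,n\to\infty$ with $m<n$,
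$$
\|K_n-K_m\|_{L^2(A\times A)}^2=\sum_{m<i,j\le n}a_{ij}^2\longrightarrow0.
$$
If the chaos exists, there are good sets $A_l$ with $\mu(A_l)\to1$. So $Y$ has a kernel.

**Step 2: the measure.** Put
$$
w_l=\frac{2^{-l}}{1+\max_{c\le l}C(A_l,c)},\qquad\mu'=\sum_{l\ge1}w_l\,\mu|_{A_l}.
$$
This measure is finite and equivalent to $\mu$. For every integer $c\ge1$, the sum $C_c=\sum_lw_lC(A_l,c)$ is finite.

The quantity $m_k(\nu)^{1/2}$ is the norm of a tensor that depends linearly on $\nu$. So the triangle inequality extends (6), with constant $C_c$, to each partial sum of the series defining $\mu'$. For even $k$, apply monotone convergence to these partial sums. Then apply Fatou's lemma along a subsequence on which $K_n\to K$ almost everywhere. This gives
$$
\iint|K|^k\,d\mu'd\mu'\le C_c^2\,2^kk!\,e^{-c\sqrt k},\qquad k=2,4,6,\dots\tag{7}
$$

**Step 3: summation.** For $u\ge4$, choose an even $k\ge2$ with $k\le u/2<k+2$. Then $u\le4k$. The bound $k!\le k^{k+1/2}e^{1-k}$ gives
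$$
\frac{u^k}{2^kk!}\ge\frac{k^k}{k!}\ge\frac{e^{u/2-3}}{\sqrt k}.
$$
Consequently, for every $u\ge0$,
$$
e^{u/2+b\sqrt u}\le e^{2+2b}+e^3\sum_{k=2,4,\dots}\sqrt k\,e^{2b\sqrt k}\,\frac{u^k}{2^kk!}.
$$
Take $u=|K|$, integrate, and use (7) with $c>2b$. The resulting series converges, which proves the first assertion.

If only $\mathbb P(Z_\infty(\mu)>0)>0$, Lemma 4 gives one good set $A$ of positive measure. The same argument applies with $\mu'=\mu|_A$. ∎

## 5. Sharpness and consequences

In both examples below, the coordinates are indexed by pairs $(j,i)$ with $1\le i\le N_j$, in lexicographic order. The coordinates with a fixed $j$ form the $j$-th block.

### 5.1 Proof of Theorem B(1), and optimality in Theorem C

The "if" part of Theorem B(1) follows from Theorem A. For the converse we use a product of random energy models.

Given numbers $a_j\ge j^2$, let
$$
N_j=\big\lceil e^{a_j^2/2+2ja_j}\big\rceil,\qquad T=\prod_j\{1,\dots,N_j\},\qquad Y_{j,i}(t)=a_j\mathbf 1_{\{t_j=i\}}.
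$$
Let $\mu$ be the product of the uniform measures. The kernels $K_n$ increase to
$$
K(t,s)=\sum_ja_j^2\,\mathbf 1_{\{t_j=s_j\}},
$$
which is in $L^2$ because $\sum_ja_j^2N_j^{-1/2}<\infty$.

*The chaos exists.* After $J$ blocks the martingale equals $\prod_{j\le J}H_j$, where the variables
$$
H_j=\frac1{N_j}\sum_ie^{a_j\xi_{j,i}-a_j^2/2}
$$
are independent and have mean $1$. The part of $H_j$ coming from terms with $\xi_{j,i}>a_j+j$ has mean $\Phi(-j)$. The remaining part has variance at most $e^{a_j^2/2+ja_j}/N_j\le e^{-ja_j}$. Thus
$$
\mathbb E|H_j-1|\le2\Phi(-j)+e^{-ja_j/2}.
$$
These bounds are summable, so the products converge in $L^1$.

*Larger gauges fail.* Suppose $\Psi$ satisfies none of the bounds in Theorem B(1). We can then choose $a_j\ge j^2$ with $\Psi(a_j^2)\ge e^{a_j^2/2+3ja_j}$. For any nonzero finite measure $\mu'$, the Cauchy–Schwarz inequality gives
$$
\iint\Psi(K)\,d\mu'd\mu'\ge\Psi(a_j^2)\sum_i\mu'(t_j=i)^2\ge\mu'(T)^2\,\frac{\Psi(a_j^2)}{N_j}.
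$$
The right side tends to infinity with $j$. So $(E_\Psi)$ fails although the chaos exists.

*Larger moments fail.* Let $r>\rho^{-2}$ and $\mu(A)>0$. Conditional Jensen's inequality, given the $j$-th block of $\xi$, yields
$$
\begin{aligned}
\sup_n\mathbb E\big[Z_n^\rho(\mu|_A)^r\big]
&\ge\mathbb E\Big(\sum_i\mu(A\cap\{t_j=i\})\,e^{\rho a_j\xi_{j,i}-\rho^2a_j^2/2}\Big)^r\\
&\ge\mu(A)^r\,N_j^{1-r}\,e^{r(r-1)\rho^2a_j^2/2}.
\end{aligned}
$$
The last step uses $(\sum_i z_i)^r\ge\sum_i z_i^r$ for $z_i\ge0$, followed by Hölder's inequality. Since $\log N_j\sim a_j^2/2$ and $r\rho^2>1$, this bound tends to infinity. ∎

### 5.2 Proof of Theorem B(2)

We use a translation with independent coordinates, in the spirit of [ST]. Choose $a_j\ge j$ so that $\Psi(u)\le e^{u-3j}$ for all $u\ge a_j^2$.

Let $g$ be standard normal. The variable $U_j=e^{a_jg-a_j^2/2}-1$ has mean $0$ and variance $h_j=e^{a_j^2}-1$. By dominated convergence,
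$$
\lim_{\eta\downarrow0}\ \eta^{-2}\,\mathbb E\big(\sqrt{1+\eta U_j}-1\big)^2=h_j/4.
$$
The expectation here equals $2-2\,\mathbb E\sqrt{1+\eta U_j}$. So we can choose $\eta_j\in(0,1)$ with
$$
\eta_j^2h_j\le1,\qquad\mathbb E\sqrt{1+\eta_jU_j}\le1-\eta_j^2h_j/16.
$$
Put $N_j=\lceil1/(\eta_j^2h_j)\rceil$, so that $1\le N_j\eta_j^2h_j\le2$. Under $\mu$, let the $Y_{j,i}$ be independent, equal to $a_j$ with probability $\eta_j$ and to $0$ otherwise.

The martingale is a product of independent factors, and those in block $j$ have the law of $1+\eta_jU_j$. After $J$ blocks, the expectation of its square root is at most $e^{-J/16}$. Hence $Z_\infty(\mu)=0$ almost surely.

The kernels $K_n$ increase to $K=\sum_ja_j^2B_j$. Under $\mu\otimes\mu$, the $B_j$ are independent and $B_j$ is Binomial$(N_j,\eta_j^2)$. We have $\operatorname{Var}B_j\le\mathbb EB_j\le2/h_j$ and $\sum_ja_j^4/h_j<\infty$. So $K\in L^2$, and almost surely only finitely many $B_j$ are nonzero. Also
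$$
\mathbb Ee^{a_j^2B_j}=(1+\eta_j^2h_j)^{N_j}\le e^2.
$$
Splitting according to the last index $j$ with $B_j\ne0$ gives
$$
\iint\Psi(K)\,d\mu\,d\mu\le\Psi(0)+\sum_je^{-3j}\,\mathbb E\exp\Big(\sum_{l\le j}a_l^2B_l\Big)\le\Psi(0)+\sum_je^{-j}<\infty.
$$

This proves part 2. By part 1, every necessary gauge is $o(e^u)$, so no gauge is both necessary and sufficient. ∎

### 5.3 Proof of Corollary D

Existence is monotone in the coupling. Indeed, let $\xi'$ be an independent copy of $\xi$. If the law of $\xi+Y$ is absolutely continuous with respect to that of $\xi$, then so is the law of $\rho(\xi+Y)+\sigma\xi'$.

We have $\beta_p\le\beta_c$, because the discarded term $Z_n^\beta(\mu|_{A^c})$ has $L^1$ norm $\mu(A^c)$. Theorem C, applied to $\beta Y$ with $\beta<\beta_c$ and $\rho=p^{-1/2}$, gives $\beta_c\le\sqrt p\,\beta_p$. Similarly, Theorem A gives $\beta_c^2\le2\lambda_c$.

The inequality $\lambda_c\le\beta_c^2$ is the classical sufficiency of the gauge $e^u$, whose proof we recall. Assume $(E_{\exp})$. Choose $A$ of measure close to $1$ such that $d\mu'/d\mu$ is bounded away from zero on $A$, each $Y_j$ is bounded on $A$, and $K_n\to K$ in $L^2(A\times A)$. On $A\times A$ the kernel $e^{K_n}$ is bounded and positive semidefinite, so
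$$
\iint_{A\times A}e^{K_n}(K-K_n)\,d\mu\,d\mu=\sum_{j>n}\iint_{A\times A}e^{K_n(t,s)}Y_j(t)Y_j(s)\,\mu(dt)\mu(ds)\ge0.
$$
Since $e^K\ge e^{K_n}(1+K-K_n)$, it follows that
$$
\mathbb E\big[Z_n(\mu|_A)^2\big]=\iint_{A\times A}e^{K_n}\,d\mu\,d\mu\le\iint_{A\times A}e^K\,d\mu\,d\mu<\infty.
$$
Hence $Z_n(\mu)$ is uniformly integrable.

Both constants in part 1 are attained. The example of §5.1 has $\beta_c\ge1$ and, by the energy bound there, $\lambda_c\le\frac12$. The example of §5.2 with $\Psi(u)=e^u/(1+u_+)$ has $\beta_c\le1$ and $\lambda_c\ge1$. ∎

## 6. A companion result for signal detection

The same comparison of two couplings applies to Gaussian testing. For a nonempty set $\Theta\subset\mathbb R^n$, the minimax detection risk is
$$
\mathcal R(\Theta)=\inf_{0\le\phi\le1}\Big[\mathbb E\phi(G)+\sup_{x\in\Theta}\mathbb E\big(1-\phi(x+G)\big)\Big].
$$
With $\pi$ ranging over finitely supported probability measures on $\Theta$, define
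$$
\operatorname{Cap}(\Theta)=\sup_\pi\Big(\iint e^{\langle x,x'\rangle}\,d\pi\,d\pi\Big)^{-1}.
$$

**Theorem E.** *For every $\Theta$ and every $0<\rho<1/\sqrt2$,*
$$
\tfrac12\operatorname{Cap}(\Theta)\le\mathcal R(\Theta)\le\operatorname{Cap}(\rho\Theta)^{1-2\rho^2}.
$$

The lower bound is the standard $\chi^2$ method [IS]. The upper bound shows that, for any sequence of sets, this method locates the threshold for vanishing risk within a factor $\sqrt2$ in signal strength. Detection radii of general sets are also studied in the recent preprint [APV]. I have not compared Theorem E with its full text, and I claim no priority for the statement up to unspecified constants.

*Proof.* Tests form a weak\* compact convex subset of $L^\infty(\gamma)$. The minimax theorem therefore gives
$$
\mathcal R(\Theta)=\sup_\pi\omega(\pi),\qquad\omega(\pi)=\int\min(1,F_1^\pi)\,d\gamma.
$$
Fix $\pi$ and write $F=F_1^\pi$. Since $F^2=\min(1,F)\cdot F\max(1,F)$, the Cauchy–Schwarz inequality gives
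$$
1\le\omega(\pi)\int F\max(1,F)\,d\gamma\le2\,\omega(\pi)\,\|F\|_2^2.
$$
As $\|F\|_2^2=\iint e^{\langle x,x'\rangle}d\pi\,d\pi$, this proves the lower bound.

For the upper bound we use Borell's reverse hypercontractivity [B2]. It states that for $f,h\ge0$ and $r,s\in(0,1)$ with $(1-r)(1-s)\ge\rho^2$,
$$
\mathbb E[f(G)h(G')]\ge\|f\|_r\|h\|_s.
$$
Take $s=\frac12$ and $r=1-2\rho^2$. Define
$$
f=\min(1,1/F),\qquad a(x)=\mathbb Ef(x+G),\qquad\nu=a^{1/r}\pi.
$$
By (1), $\int a\,d\pi=\omega(\pi)$. By Jensen's inequality, the mass $m$ of $\nu$ is at least $\omega(\pi)^{1/r}$.

Put $\psi=F_\rho^\nu$, and let
$$
U(x)=\mathbb E\psi(\rho x+G)=\int e^{\rho^2\langle x,x'\rangle}\nu(dx'),\qquad\mathcal E=\int U\,d\nu=\|\psi\|_2^2.
$$
Since $f^r\ge f$, reverse hypercontractivity gives
$$
a(x)^{1/r}U(x)^2\le\mathbb E\big[f(x+G)\,\psi(\rho x+G')^2\big].
$$
Integrate against $\pi$. Using Cauchy–Schwarz, (1) and $Ff\le1$, we obtain
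$$
\frac{\mathcal E^2}{m}\le\int U^2\,d\nu\le\mathbb E\big[F(G)f(G)\psi(G')^2\big]\le\mathcal E.
$$
Thus $\mathcal E\le m$. The image of $\nu/m$ under $x\mapsto\rho x$ now shows that
$$
\operatorname{Cap}(\rho\Theta)\ge m^2/\mathcal E\ge m\ge\omega(\pi)^{1/r}.
$$
Taking the supremum over $\pi$ completes the proof. ∎
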